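\documentclass[onecolumn,amsmath,amssymb,prx]{revtex4-2}
\usepackage[colorlinks]{hyperref}
\newcommand{\ovphi}{\hat{\varphi}}
\newcommand{\ve}{\varepsilon}
\newcommand{\EJ}{E_\mathrm{J}}
\newcommand{\EC}{E_\mathrm{C}}
\newcommand{\EL}{E_\mathrm{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\UH}{\mathbb{H}}

\begin{document}
\title{Absence of Exact Interference Protection from\\ Quasiparticle-Induced Dissipation in Fluxonium Qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonequilibrium quasiparticles (QPs) relax superconducting qubits by tunneling across their Josephson junctions.
In a fluxonium at half flux, interference removes the leading contribution of the small junction, but calculations for limiting cases and for particular devices show that a second contribution survives.
They leave open whether other circuit energies, another bias, or an engineered current-phase relation could cancel both.
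Here, we prove that no such choice exists.
For every charging energy, inductive energy, flux bias, and continuous periodic Josephson potential, the matrix element for transferring one electron is nonzero between the two lowest states.
The result does not follow from symmetry: the same matrix element does have exact zeros between excited states.
We obtain a lower bound on the relaxation rate for arbitrary QP energy distributions and gap asymmetry, which is sharp at half flux.
For photon-assisted tunneling, we obtain a lower bound for arbitrary radiation spectra, which is within a factor $\pi/2$ of the golden-rule rate at half flux for equal gaps.
In the standard fluxonium model, QP-induced relaxation at a junction therefore vanishes only when no energy-conserving QP transition is available.
\end{abstract}

\maketitle

\section{Introduction}
Bogoliubov quasiparticles (QPs) are a persistent source of errors in superconducting circuits.
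A QP that crosses a Josephson junction (JJ) can absorb the energy of a qubit~\cite{catelani2011,glazman2021}, and bursts of QPs produce correlated errors across a processor~\cite{mcewen2022}.
Stray photons above the pair-breaking threshold cause similar transitions through photon-assisted tunneling (PAT)~\cite{houzet2019}.

There are two ways to forbid such a transition.
One is to make it energetically impossible, which is the aim of gap engineering~\cite{marchegiani2022,mcewen2024,haug2026}.
The other is to make its amplitude cancel.
In the fluxonium~\cite{manucharyan2009}, the matrix element of $\sin(\ovphi/2)$ vanishes at half flux, and the resulting suppression of loss at the small JJ has been observed~\cite{pop2014}.

This cancellation is incomplete.
Catelani \textit{et al.}\ pointed out that a term containing $\cos(\ovphi/2)$ remains, and evaluated it for a tunnel-split double well~\cite{catelani2012}.
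Azar, Hays, and Serniak recently computed both terms numerically for one set of circuit energies, two QP distributions, and monochromatic radiation~\cite{azar2026}.
They found sensitivity to QPs at all biases unless gap asymmetry blocks the tunneling, and they hypothesized that realistic radiation would also leave the qubit unprotected.
Litskevich \textit{et al.}\ retained both terms in modeling their QP injection experiment~\cite{litskevich2026}.
These results do not exclude a better design.
Complete protection of the small JJ requires two real matrix elements to vanish, while the circuit offers three dimensionless parameters, and more if its current-phase relation is engineered.
At a symmetric bias only one condition remains to be met.

In this Article, we prove that complete cancellation never occurs for the qubit transition.
The proof covers all circuit energies, all biases, and all continuous periodic Josephson potentials, with no semiclassical or few-well approximation.
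To our knowledge, no such result was previously available even for a sinusoidal junction at half flux.
We then bound the relaxation rate from below for arbitrary QP distributions and arbitrary radiation spectra.
This extends the numerical conclusion of Ref.~\cite{azar2026} to every fluxonium and establishes its hypothesis on PAT within the same model.

\section{QP-Qubit Coupling}
We consider the single-mode Hamiltonian
\begin{equation}
\hat H_q=4\EC\hat n^2+U(\ovphi)+\frac{\EL}{2}(\ovphi-\varphi_\mathrm{ext})^2,
\label{eq:H}
\end{equation}
with $\EC,\EL>0$ and $\varphi_\mathrm{ext}=2\pi\Phi_\mathrm{ext}/\Phi_0$.
A static offset charge has been removed by a gauge transformation.
The potential $U$ is any real, continuous, $2\pi$-periodic function.
The usual fluxonium has $U=-\EJ\cos\varphi$, but SQUIDs, higher harmonics, and potentials without reflection symmetry are included.
By ``half flux'' we always mean the usual fluxonium at $\varphi_\mathrm{ext}=\pi$.
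We take real eigenfunctions with $\langle0|\ovphi|1\rangle>0$, and write $\hbar\omega_{0j}$ for the energy of level $j$ above the ground state.

An electron crossing the small JJ acts on the circuit with $e^{\pm i\ovphi/2}$.
For a tunnel junction, Fermi's golden rule gives the relaxation rate~\cite{catelani2012,houzet2019,azar2026}
\begin{equation}
\Gamma_{10}=\Big|\langle0|\cos\frac{\ovphi}{2}|1\rangle\Big|^2S_-+\Big|\langle0|\sin\frac{\ovphi}{2}|1\rangle\Big|^2S_+ .
\label{eq:rate}
\end{equation}
This form holds both for preexisting QPs and for PAT, with spectral functions $S_+\ge S_-\ge0$ given below.
Both matrix elements are real, so
\begin{equation}
\Gamma_{10}\ge|M_{01}|^2S_-,\qquad M_{ij}=\langle i|e^{i\ovphi/2}|j\rangle ,
\label{eq:rateM}
\end{equation}
with equality at half flux.
Exact protection by interference means $M_{01}=0$.
Our main result rules this out.

\medskip
\noindent\textbf{Theorem.} \textit{For every Hamiltonian of the form~(\ref{eq:H}),}
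\begin{equation}
\mathrm{Im}\,(M_{00}^*M_{01})>0 .
\label{eq:main}
\end{equation}
\textit{In particular, $M_{01}\neq0$. The same holds with $e^{i\ovphi/2}$ replaced by $e^{i\ovphi/2N}$, for every integer $N\ge1$.}
\medskip

The last statement covers the junctions of an $N$-junction array inductor.
The case $N=1$ is the important one, since it remains when the array is replaced by a lossless inductor.
Because $|M_{01}|$ is continuous and periodic in $\varphi_\mathrm{ext}$, it has a positive minimum over all biases in any given device.

Two examples show that closely related matrix elements do vanish.
First, for $\EJ=0$ the oscillator algebra gives
\begin{equation}
M_{12}\propto\sqrt{\chi}\,(2-\chi)\,e^{-\chi/2},\qquad \chi=\tfrac14\sqrt{2\EC/\EL},
\end{equation}
which changes sign at $\EC=32\EL$.
At half flux the sine part of $M_{12}$ vanishes by parity for all $\EJ$, and by continuity the cosine part still changes sign for small $\EJ>0$.
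There are thus fluxoniums whose $1\leftrightarrow2$ transition is exactly protected at the small JJ.

Second, consider the transfer of a Cooper pair in the usual fluxonium at zero flux.
Parity gives $\langle0|\cos\ovphi|1\rangle=0$, and the equation of motion gives
\begin{equation}
\EJ\langle0|\sin\ovphi|1\rangle=\Big[\frac{(\hbar\omega_{01})^2}{8\EC}-\EL\Big]\langle0|\ovphi|1\rangle .
\end{equation}
The bracket is positive for small $\EJ$.
For small $\EL/\EC$ it is negative in the fluxon regime, where $\hbar\omega_{01}\approx2\pi^2\EL$~\cite{koch2009}.
Hence $\langle0|e^{i\ovphi}|1\rangle$ has zeros.
A proof of Eq.~(\ref{eq:main}) must therefore use both the choice of levels and the charge that is transferred.

\section{Nonvanishing of the Tunneling Matrix Element}
Set $x=\varphi/2\pi N$ and rescale the energy.
The operator of interest becomes $e^{i\pi x}$, and the Hamiltonian becomes
\begin{equation}
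H=-\tfrac12\partial_x^2+V(x),\qquad V(x)=\lambda(x-x_0)^2+V_\mathrm{per}(x),
\end{equation}
with $\lambda>0$ and $V_\mathrm{per}$ continuous and of period $1$.
We use the following standard facts~\cite{berezin,simon}.
The levels $E_j$ are simple, $\psi_0>0$, $\psi_1$ has one node, and the eigenfunctions have Gaussian decay.
Also, $e^{-H}$ is bounded from $L^2$ to $L^\infty$.
Take $\psi_1>0$ to the right of its node.
The Wronskian $\psi_0\psi_1'-\psi_1\psi_0'$ vanishes at $\pm\infty$ and has derivative $-2(E_1-E_0)\psi_0\psi_1$, so it is positive.
Thus $\psi_1/\psi_0$ is strictly increasing, in agreement with our sign convention.

We fold the matrix elements onto one period by defining
\begin{equation}
a(x)=\sum_{m\in\mathbb Z}(-1)^m\psi_0(x+m)^2,\qquad
b(x)=\sum_{m\in\mathbb Z}(-1)^m\psi_0(x+m)\psi_1(x+m).
\end{equation}
These functions are continuous and change sign under $x\to x+1$.
We have $M_{00}=\int_0^1a\,e^{i\pi x}dx$ and $M_{01}=\int_0^1b\,e^{i\pi x}dx$, so
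\begin{equation}
\mathrm{Im}(M_{00}^*M_{01})=\iint_{0<x<y<1}[a(x)b(y)-a(y)b(x)]\sin\pi(y-x)\,dx\,dy .
\label{eq:area}
\end{equation}
We will show that the planar vector $(a,b)$ turns in only one direction and never vanishes:
\begin{align}
a(x)b(y)-a(y)b(x)&\ge0 &&\text{for } x\le y\le x+1,\label{eq:turn}\\
(a(x),b(x))&\neq(0,0) &&\text{for all } x.\label{eq:nozero}
\end{align}
These two statements imply the theorem.
By Eq.~(\ref{eq:turn}), the integral~(\ref{eq:area}) is nonnegative, and it is zero only if $(a,b)$ stays on one line through the origin.
In that case the vector must pass through the origin in order to reverse between $x=0$ and $x=1$, which contradicts Eq.~(\ref{eq:nozero}).

To control the alternating sums, we replace $(-1)^m$ by $z^m$ and follow the zeros in $z$ under imaginary-time evolution, in the spirit of Lee and Yang~\cite{leeyang}.
Such sums are Zak transforms~\cite{zak}.
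Their zeros have been studied for totally positive functions~\cite{kloos}, and positivity under integer shifts underlies the ``ripplets'' of Ref.~\cite{goodman}.
A fluxonium ground state with several peaks is not a totally positive function, and we must also control $\psi_1$, so we give a direct argument.

\subsection{Polynomials with real zeros}
We identify a sequence $(p_m)_{m\in\mathbb Z}$ with the series $P(z)=\sum_mp_mz^m$, and write $P\circ Q=\sum_mp_mq_mz^m$.
A real Laurent polynomial is \emph{real-rooted} if it has no nonreal zeros or is identically zero.
Let $\cP$ be the set of nonzero real-rooted Laurent polynomials with nonnegative coefficients.
Its elements have the form $cz^k\prod_i(z+t_i)$ with $c,t_i>0$.
Let $\UH$ be the open upper half-plane.
We use four classical results~\cite{malo,rahman}.
\begin{enumerate}
\item[(C1)] If $P\in\cP$ and $Q$ is real-rooted, then $P\circ Q$ is real-rooted (Mal\'o).
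\item[(C2)] The coefficients of a real-rooted polynomial obey $c_k^2\ge c_{k-1}c_{k+1}$ (Newton). Two consecutive coefficients cannot both vanish if there are nonzero coefficients on both sides of them (Descartes).
\item[(C3)] A limit of real-rooted polynomials with a fixed range of powers is real-rooted (Hurwitz).
\item[(C4)] A real rational function has $\mathrm{Im}\,R\ge0$ on $\UH$ exactly when $R=\alpha+\beta z-\sum_id_i/(z+t_i)$, with $\alpha,t_i$ real and $\beta,d_i\ge0$. Unless it is constant, it then has $\mathrm{Im}\,R>0$ on $\UH$, and $R'>0$ on the real axis away from its poles.
\end{enumerate}

For $A\in\cP$ and a real Laurent polynomial $B$, write $A\prec B$ if $\mathrm{Im}(B/A)\ge0$ on $\UH$.
By (C4), every real linear combination of $A$ and $B$ is then real-rooted.
Applying (C4) to $B/A$ also gives
\begin{equation}
A(z)B(z')-B(z)A(z')=(z'-z)\sum_id_iP_i(z)P_i(z'),\qquad d_i\ge0,\quad P_i\in\cP .
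\label{eq:wedge}
\end{equation}
Here $P_i=A/(z+t_i)$, and the term $\beta z$ contributes $P_i=A$.
In other words, the array of coefficients $a_mb_l-b_ma_l$ is a nonnegative combination of the arrays $p_mp_{l-1}-p_{m-1}p_l$ belonging to pairs $(P,zP)$.
By (C2), these are nonnegative for $m<l$.

A \emph{multiplier} is a sequence $\mu$, with $\mu_m>0$ for all $m\in\mathbb Z$, that is a coefficientwise limit of elements of $\cP$.
For two multipliers, write $\mu'\prec\mu$ if they are limits of pairs $Q'\prec Q$ in $\cP$.
For example, $\mu\prec z\mu$.
The constant sequence $1$ is a multiplier, because the coefficients of
\begin{equation}
Q_K(z)=z^{-K}(1+z)^{2K}\Big/\binom{2K}{K}
\label{eq:QK}
\end{equation}
lie in $[0,1]$ and tend to $1$ as $K\to\infty$.

\medskip
\noindent\textbf{Lemma.} \textit{Let $A\prec B$, and let $\mu$ be a multiplier. Then $\mu\circ A\in\cP$ and}
\begin{equation}
\mu\circ A\prec\mu\circ B .
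\label{eq:L1}
\end{equation}
\textit{If also $\mu'\prec\mu$, then $\mu'\circ A\prec\mu\circ A$ and}
\begin{equation}
(\mu\circ A)(\mu'\circ B)-(\mu'\circ A)(\mu\circ B)\ge0\qquad\text{for }z<0 .
\label{eq:L2}
\end{equation}

The preservation of $\prec$ is a form of the known preservation of interlacing by coefficientwise products~\cite{garloff,fisk}, and we include its short proof.
Let $Q\in\cP$ with $Q\circ A\ne0$.
By (C1), $Q\circ A\in\cP$ and all real combinations of $Q\circ A$ and $Q\circ B$ are real-rooted.
The ratio $R=(Q\circ B)/(Q\circ A)$ is therefore constant or takes no real value on $\UH$, so either $R$ or $-R$ has the form (C4).
For $z>0$,
\begin{equation}
z\,(Q\circ A)^2R'=\sum_{m<l}(l-m)\,q_mq_l\,(a_mb_l-b_ma_l)\,z^{m+l}\ge0 ,
\end{equation}
which fixes the sign and gives $Q\circ A\prec Q\circ B$.
Letting $Q\to\mu$ and using (C3) proves Eq.~(\ref{eq:L1}).
The same argument, with $A$ acting on a pair $Q'\prec Q$, gives $\mu'\circ A\prec\mu\circ A$.

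It suffices to prove Eq.~(\ref{eq:L2}) for $Q'\prec Q$ in $\cP$.
Its left side is bilinear in the arrays $a_mb_l-b_ma_l$ and $q'_mq_l-q_mq'_l$.
By Eq.~(\ref{eq:wedge}) we may thus take $(A,B)=(P,zP)$ and $(Q',Q)=(\tilde P,z\tilde P)$ with $P,\tilde P\in\cP$.
The left side then equals
\begin{equation}
z\,(c_{-1}c_1-c_0^2),\qquad c_k=\sum_mp_m\tilde p_{m+k}z^m .
\end{equation}
For fixed $z<0$, the $c_k$ are the coefficients of $\tilde P(\zeta)P(z/\zeta)$, which is real-rooted in $\zeta$.
Newton's inequality completes the proof of the lemma.

Taking limits in Eq.~(\ref{eq:L1}) shows that a product of multipliers is a multiplier, and that $\mu'\prec\mu$ is preserved when both are multiplied by a third multiplier.

We will need to chain inequalities like Eq.~(\ref{eq:L2}), so we express them through an angle.
For $A\in\cP$, let $\arg A$ be the continuous branch on $\UH$ that vanishes on the positive axis.
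Two elements of $\cP$ satisfy $A'\prec A$ exactly when $0\le\arg A-\arg A'\le\pi$ on $\UH$.
For $z<0$, define
\begin{equation}
\Theta[A,B](z)=\arctan\frac{B(z)}{A(z)}-\arg A(z+i0).
\end{equation}
Inequalities between such angles are understood to hold on $z<0$, apart from the finitely many zeros of the polynomials involved.
If $A'\prec A$ in $\cP$, then for any real $B$ and $B'$,
\begin{equation}
AB'-A'B\ge0\ \text{ on } z<0\quad\Longleftrightarrow\quad 0\le\Theta[A',B']-\Theta[A,B]\le\pi .
\label{eq:angle}
\end{equation}
Indeed, $\arg A-\arg A'$ equals $0$ or $\pi$ on the negative axis.
In the first case $AA'>0$, and both sides say $B'/A'\ge B/A$.
In the second case $AA'<0$, and both sides say $B'/A'\le B/A$.

\subsection{An ordering preserved in imaginary time}
Consider the lattice $\delta\mathbb Z$, where $\delta=2^{-n}$ and $n\ge1$.
Let $F$ and $G$ be real functions of finite support on it, with $G=0$ wherever $F=0$.
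Define their \emph{rows}
\begin{equation}
A_x(z)=\sum_mF(x+m)z^m,\qquad B_x(z)=\sum_mG(x+m)z^m ,
\end{equation}
and set $\Theta_x^\mu=\Theta[\mu\circ A_x,\mu\circ B_x]$.
We call $(F,G)$ \emph{ordered} if
\begin{enumerate}
\item[(i)] every $A_x$ is in $\cP$, and $\arg A_x(z)$ is nonincreasing in $x$ for each $z\in\UH$;
\item[(ii)] $A_x\prec B_x$ for every $x$;
\item[(iii)] $\Theta^\mu_x$ is nondecreasing in $x$ for every multiplier $\mu$.
\end{enumerate}
Let $x\le y\le x+1$.
Since $A_{x+1}=A_x/z$, property (i) gives $0\le\arg A_x-\arg A_y\le\arg z<\pi$.
Thus $A_y\prec A_x$, and $\mu\circ A_y\prec\mu\circ A_x$ by the lemma.
Shifting the summation index gives $\Theta^\mu_{x+1}=\Theta_x^{z\mu}+\pi$.
Since $\mu\prec z\mu$, Eqs.~(\ref{eq:L2}) and~(\ref{eq:angle}) give $\Theta_x^{z\mu}\le\Theta_x^\mu$.
Together with (iii), this yields $0\le\Theta_y^\mu-\Theta_x^\mu\le\pi$, or
\begin{equation}
D^\mu_{x,y}\equiv(\mu\circ A_x)(\mu\circ B_y)-(\mu\circ A_y)(\mu\circ B_x)\ge0\qquad(z<0,\ \ x\le y\le x+1).
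\label{eq:D}
\end{equation}
We now show that the kinetic and potential parts of the evolution each preserve the ordering.

\textit{Kinetic step.}
Replace $F(x)$ by $F(x)+F(x+\delta)$, and likewise for $G$.
Let $\rho=A_x/A_{x+\delta}$.
Its argument lies in $[0,\pi)$ on $\UH$.
Hence the new row $A_{x+\delta}(1+\rho)$ has no zeros in $\UH$, and its argument lies between those of $A_{x+\delta}$ and $A_x$.
This proves (i).
The new determinant between neighboring rows is
\begin{equation}
D^\mu_{x,x+\delta}+D^\mu_{x,x+2\delta}+D^\mu_{x+\delta,x+2\delta}\ge0,
\end{equation}
because $2\delta\le1$.
With Eq.~(\ref{eq:angle}), this proves (iii).

For (ii), let $R_1=B_x/A_x$ and $R_2=B_{x+\delta}/A_{x+\delta}$.
The new ratio is
\begin{equation}
R=R_1+\frac{R_2-R_1}{1+\rho}=R_2-\frac{\rho\,(R_2-R_1)}{1+\rho}.
\end{equation}
It is bounded at $0$ and $\infty$ by the condition on supports, and its poles are negative.
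By (C4), we need only show that they are simple with nonpositive residues, as are those of $R_1$ and $R_2$.
Fix $z_0<0$.
If $\rho$ has a pole at $z_0$, then $R-R_1$ is regular there.
If $\rho$ has a zero, then $R-R_2$ is regular.
Otherwise $\rho$ has a fixed sign near $z_0$.
Equation~(\ref{eq:D}) with $\mu=1$ says that $\rho\,(R_2-R_1)\ge0$, so $R_2-R_1$ does not change sign at $z_0$.
It therefore cannot have a simple pole, and is regular.
Then $R-R_1$ is regular unless $\rho(z_0)=-1$.
In that last case $\rho'(z_0)>0$ and $(R_2-R_1)(z_0)\le0$, so $R-R_1$ has at most a simple pole with nonpositive residue.
This proves (ii).

\textit{Potential step.}
Call a positive function $w$ \emph{admissible} if its rows $W_x=(w(x+m))_m$ are multipliers with $W_y\prec W_x$ for all dyadic $x\le y\le x+1$.
We claim that $(wF,wG)$ is then ordered.
Its rows are $W_x\circ A_x$ and $W_x\circ B_x$, so (ii) follows from Eq.~(\ref{eq:L1}).
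For $y=x+\delta$, properties (i) and (iii) follow from
\begin{equation}
\arg(W_x\circ A_x)\ge\arg(W_x\circ A_y)\ge\arg(W_y\circ A_y),\qquad
\Theta_x^{\mu\circ W_x}\le\Theta_y^{\mu\circ W_x}\le\Theta_y^{\mu\circ W_y}.
\end{equation}
The first inequality for $\Theta$ is (iii) for the old pair.
The other three come from the lemma and Eq.~(\ref{eq:angle}).

The weight $e^{-\tau V}$ is admissible for every $\tau>0$.
The periodic potential is constant along each row, which is why its shape plays no role.
For the inductive part, Jacobi's triple product gives
\begin{equation}
\sum_me^{-\tau\lambda(m+x-x_0)^2}z^m=\lim_{K\to\infty}C_K(x)\,z^{-K}\prod_{j=1-K}^{K}[z+t_j(x)],\qquad t_j(x)=e^{\tau\lambda(2j-1+2x-2x_0)},
\end{equation}
locally uniformly for $z\ne0$, with $C_K(x)>0$.
For $x\le y\le x+1$ we have $t_j(x)\le t_j(y)\le t_{j+1}(x)$.
The argument of the finite product at $x$ minus that at $y$ is thus the total angle subtended at $z$ by nonoverlapping real intervals.
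It lies in $[0,\pi]$, as required.

\subsection{Passage to the eigenstates}
Start with $F=1$ and $G=x-c$ on $[0,1)$, and $F=G=0$ elsewhere.
Choose $c$ so that $\int\psi_0G=0$.
Then $\int\psi_0F>0$, and $\int\psi_1G>0$ because $\psi_1/\psi_0$ is strictly increasing.
On every lattice this pair is ordered, since $B_x/A_x$ is independent of $z$ and
\begin{equation}
A_x=z^{-\lfloor x\rfloor},\qquad\Theta^\mu_x=\arctan(x-\lfloor x\rfloor-c)+\pi\lfloor x\rfloor .
\end{equation}
Define one time step, of length $\tau=\delta^2/2$, by
\begin{equation}
(\mathcal TF)(x)=\tfrac14e^{-\tau V(x)}\,[F(x-\delta)+2F(x)+F(x+\delta)].
\end{equation}
Up to a constant and a lattice translation, it consists of two kinetic steps and one potential step.
Hence $(\mathcal T^kF,\mathcal T^kG)$ is ordered for all $k$.

The value $\mathcal T^kF(x)$ is the expectation of $\exp[-\tau\sum_{j<k}V(X_j)]F(X_k)$ over a random walk that starts at $x$ and has variance $\tau$ per step.
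Take $\delta\to0$ with $k=\lfloor t/\tau\rfloor$ and $t>0$ fixed.
The potential is continuous and bounded below, and $F,G$ are bounded with only two discontinuities.
Donsker's theorem~\cite{billingsley} and the Feynman--Kac formula~\cite{simon} therefore give $\mathcal T^kF\to e^{-tH}F$ and $\mathcal T^kG\to e^{-tH}G$ at every dyadic point.
These functions are bounded uniformly in $x$ and $\delta$.
Next, as $t\to\infty$,
\begin{equation}
e^{-t(H-E_0)}F\to\psi_0\int\psi_0F,\qquad e^{-t(H-E_1)}G\to\psi_1\int\psi_1G .
\end{equation}
This convergence holds in $L^2$, and hence uniformly after one more application of $e^{-H}$.

The two limits have three consequences.
First, $A_y\prec A_x$ for every approximant, so $\psi_0$ is admissible.
Second, by (ii), each row of any real combination of $\psi_0$ and $\psi_1$ is a coefficientwise limit of real-rooted polynomials.
By continuity this holds at every real $x$.
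Third, since $\psi_0$ is admissible, the pair $(\psi_0\mathcal T^kF,\psi_0\mathcal T^kG)$ is ordered.
We apply Eq.~(\ref{eq:D}) to this pair with $\mu=1$ and $z=-1$, and take the same two limits, using the decay of $\psi_0$ to dominate the sums.
The result is Eq.~(\ref{eq:turn}) for dyadic $x$ and $y$, and hence for all $x$ and $y$.

It remains to prove Eq.~(\ref{eq:nozero}).
Suppose that $a(x)=b(x)=0$ at some $x$.
Let $W$ and $Y$ be the rows at $x$ of $\psi_0$ and $\alpha\psi_0+\beta\psi_1$, and set
\begin{equation}
C(\zeta)=W(\zeta)\,Y(-1/\zeta)=\sum_kc_k\zeta^k .
\end{equation}
All three series are holomorphic for $\zeta\neq0$.
We have $c_0=\alpha a(x)+\beta b(x)=0$, and we can choose real $(\alpha,\beta)\ne(0,0)$ so that $c_1=0$ as well.
Since $\psi_1/\psi_0$ is strictly increasing, $Y$ and hence $C$ are not identically zero.

With $Q_K$ from Eq.~(\ref{eq:QK}), the polynomials $Q_K\circ W$ and $Q_K\circ Y$ are real-rooted by (C1) and (C3).
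So is $(Q_K\circ W)(\zeta)\,(Q_K\circ Y)(-1/\zeta)$, and its coefficients tend to $c_k$ by dominated convergence.
Applying (C1) and (C3) again shows that $Q_K\circ C$ is real-rooted for every $K$.
Since $c_0=c_1=0$, (C2) forces $c_k$ to vanish for all $k<0$ or for all $k>1$.
Thus $C$ extends holomorphically to $0$ or to $\infty$, and its zeros cannot accumulate at that point.

The zeros of its factor $W$, however, accumulate at both points.
To see this, note that Gaussian decay of the coefficients gives $\ln|W(\zeta)|\le\mathrm{const}\times(1+\ln^2|\zeta|)$.
If $W$ had no zeros near $\infty$, we could write $W=\zeta^ke^{g(\zeta)}$ there, with $k$ an integer and $g$ holomorphic.
The positive-power part of $g$ would be an entire function whose real part grows at most as $\ln^2|\zeta|$, so it would vanish by the Borel--Carath\'eodory inequality.
Then $W$ would have at most a pole at $\infty$, which is impossible because all its coefficients are positive.
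The argument at $0$ is the same.
This contradiction proves Eq.~(\ref{eq:nozero}) and completes the proof of the theorem.

\section{Dissipation from Preexisting Quasiparticles}
We now turn Eq.~(\ref{eq:rateM}) into a bound on the rate.
Let the electrodes have gaps $\Delta_l$ and $\Delta_r=\Delta_l+\delta\Delta$, with $\delta\Delta\ge0$ and mean $\Delta$.
Denote their QP distributions by $f_{l,r}$, and their normalized densities of states by $\nu_{l,r}(\ve)=\ve/\sqrt{\ve^2-\Delta_{l,r}^2}$ above the gap and zero below it.
In the conventions of Ref.~\cite{azar2026},
\begin{equation}
S_\pm^\mathrm{QP}=\frac{8\EJ}{\pi\hbar\Delta}\int d\ve\,f_l(\ve)[1-f_r(\ve')]\,\nu_l(\ve)\nu_r(\ve')\Big[1\pm\frac{\Delta_l\Delta_r}{\ve\ve'}\Big]+(l\leftrightarrow r),
\label{eq:SQP}
\end{equation}
where $\ve'=\ve+\hbar\omega_{01}$.
The normalized QP densities are $x_{\mathrm{QP},l}=(2/\Delta)\int f_l\nu_l\,d\ve$ and likewise for $r$.

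Both coherence factors in Eq.~(\ref{eq:SQP}) are strictly positive above the gaps.
The theorem therefore gives an exact criterion.
\emph{The rate $\Gamma^\mathrm{QP}_{10}$ vanishes if and only if $f_l(\ve)[1-f_r(\ve')]\nu_l(\ve)\nu_r(\ve')$ and its counterpart with $l\leftrightarrow r$ vanish for almost all $\ve$.}
The circuit enters this criterion only through $\omega_{01}$.

For a quantitative bound, use $\ve\ge\Delta_l$ to obtain, for $\ve'>\Delta_r$,
\begin{equation}
\nu_r(\ve')\Big[1-\frac{\Delta_l\Delta_r}{\ve\ve'}\Big]\ge\nu_r(\ve')\Big[1-\frac{\Delta_r}{\ve'}\Big]=\sqrt{\frac{\ve'-\Delta_r}{\ve'+\Delta_r}} .
\end{equation}
The right side increases with $\ve'$, and $\ve'\ge\Delta_l+\hbar\omega_{01}$.
Treating the other direction in the same way, we find for any distributions with $f_{l,r}\le f_\mathrm{max}$
\begin{equation}
\frac{1}{T_1^\mathrm{QP}}\ge\Gamma_{10}^\mathrm{QP}\ge\frac{4\EJ}{\pi\hbar}\,(1-f_\mathrm{max})\,|M_{01}|^2\;
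\frac{x_{\mathrm{QP},l}\sqrt{(\hbar\omega_{01}-\delta\Delta)_+}+x_{\mathrm{QP},r}\sqrt{\hbar\omega_{01}+\delta\Delta}}{\sqrt{2\Delta+\hbar\omega_{01}}},
\label{eq:floor}
\end{equation}
where $(y)_+=\max(y,0)$.
Closed forms for the spectral functions are known for thermal distributions~\cite{marchegiani2022,marchegiani2024}, whereas Eq.~(\ref{eq:floor}) needs no assumption about their shape.
At half flux it becomes an equality in the limit of dilute QPs concentrated at the gap edges, so its coefficients cannot be improved.
The bound also shows the limit of gap engineering.
Choosing $\delta\Delta>\hbar\omega_{01}$ removes the first term, but any QPs left in the high-gap electrode relax every fluxonium at every bias.

At half flux we can also bound $|M_{01}|$ explicitly, using two standard sum rules.
Let $\eta=\langle0|\sin^2(\ovphi/2)|0\rangle$.
The operator $\cos(\ovphi/2)$ is odd about $\varphi=\pi$, so it connects the ground state only to odd levels.
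Completeness and the double commutator with $\hat H_q$ give
\begin{equation}
\sum_{j\ \mathrm{odd}}|M_{0j}|^2=1-\eta,\qquad\sum_{j\ \mathrm{odd}}\hbar\omega_{0j}|M_{0j}|^2=\EC\,\eta .
\end{equation}
The levels $j\ge3$ thus carry weight at most $\EC\eta/\hbar\omega_{03}$, and
\begin{equation}
1-\eta\Big(1+\frac{\EC}{\hbar\omega_{03}}\Big)\le|M_{01}|^2\le1-\eta .
\label{eq:sum}
\end{equation}
To bound $\eta$, note that $\hat H_q+\EJ$ is an $LC$ oscillator plus $2\EJ\sin^2(\ovphi/2)$.
Its ground energy is therefore at least $\sqrt{2\EC\EL}+2\EJ\eta$.
A Gaussian trial state centered at $\varphi=0$, together with $\sin^2(\varphi/2)\le\varphi^2/4$, bounds the same energy from above by $\sqrt{2\EC(\EJ+\EL)}+\pi^2\EL/2$.
Hence
\begin{equation}
\eta\le\frac{\sqrt{2\EC(\EJ+\EL)}-\sqrt{2\EC\EL}+\pi^2\EL/2}{2\EJ}.
\label{eq:eta}
\end{equation}
For sufficiently deep wells, Eqs.~(\ref{eq:floor}), (\ref{eq:sum}), and~(\ref{eq:eta}) give a ceiling on $T_1$ that requires only spectroscopic data and the densities of the dilute QPs.

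\section{Dissipation from Pair-Breaking Photons}
A photon of frequency $\omega_p$ can create one QP on each side of the small JJ while the qubit relaxes.
The two QPs share the energy $E=\hbar\omega_p+\hbar\omega_{01}$.
For weak coupling and nearly empty QP states, the spectral functions per photon are~\cite{houzet2019,azar2026}
\begin{equation}
S^\mathrm{PAT}_\pm=\frac{2\EJ\phi_p^2}{\pi\hbar\Delta}\int_{\Delta_l}^{E-\Delta_r}d\ve_l\;\nu_l(\ve_l)\nu_r(\ve_r)\Big[1\pm\frac{\Delta_l\Delta_r}{\ve_l\ve_r}\Big]
\end{equation}
for $E>2\Delta$, and zero for $E<2\Delta$.
Here $\ve_r=E-\ve_l$, and $\phi_p$ is the zero-point phase amplitude of the photon mode at the junction.

With $s_{l,r}=\sqrt{(\ve_{l,r}-\Delta_{l,r})/(\ve_{l,r}+\Delta_{l,r})}$, the integrand of $S_-^\mathrm{PAT}$ is
\begin{equation}
\frac12\Big(\frac{s_l}{s_r}+\frac{s_r}{s_l}\Big)\ge1 .
\end{equation}
The integral is thus at least $E-2\Delta$, for any gap asymmetry and at any distance from threshold.
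For excitation of the qubit, the same holds with $E=\hbar\omega_p-\hbar\omega_{01}$.
Summing over incoherent modes with mean occupations $\bar n_p$, we obtain
\begin{equation}
\frac1{T_1^\mathrm{PAT}}\ge\frac{2\EJ}{\pi\hbar\Delta}\,|M_{01}|^2\sum_p\bar n_p\phi_p^2\,\Big[(\hbar\omega_p+\hbar\omega_{01}-2\Delta)_++(\hbar\omega_p-\hbar\omega_{01}-2\Delta)_+\Big].
\label{eq:PAT}
\end{equation}
By the theorem, the right side is positive for every fluxonium whenever the radiation reaching the junction has any weight above $2\Delta-\hbar\omega_{01}$.
This establishes the lack of protection that Ref.~\cite{azar2026} hypothesized from its monochromatic calculations.

At half flux and for equal gaps, the bound is accurate for every spectrum.
Let $y=\ve_l-\Delta$ and $L=E-2\Delta$.
Then $(s_l/s_r)^2$ lies between $1$ and $y/(L-y)$, so the integral in $S_-^\mathrm{PAT}$ is at most
\begin{equation}
\int_0^L\frac{L\,dy}{2\sqrt{y(L-y)}}=\frac{\pi}{2}L ,
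\end{equation}
which is its known threshold form~\cite{houzet2019}.
Since Eq.~(\ref{eq:rateM}) is an equality at half flux, $1/T_1^\mathrm{PAT}$ lies between the right side of Eq.~(\ref{eq:PAT}) and $\pi/2$ times that value.

\section{Conclusions}
Earlier work showed that the half-flux protection of the fluxonium is incomplete in limiting cases and in particular devices~\cite{catelani2012,azar2026,litskevich2026}.
We have proved that no choice of circuit energies, flux bias, or periodic Josephson potential makes it complete.
The relaxation rate obeys Eq.~(\ref{eq:floor}) for every QP energy distribution and Eq.~(\ref{eq:PAT}) for every weak incoherent radiation spectrum.

The theorem excludes zeros of $M_{01}$, but it does not prevent $M_{01}$ from being small.
The matrix element is exponentially suppressed when the qubit states occupy different wells~\cite{lin2018}, so no parameter-independent positive lower bound is possible, and we have given an explicit one only at half flux.
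Our results also assume an undriven single mode with a linear inductor, and the rates are those of Fermi's golden rule for a tunnel junction.

Within these assumptions, improved resilience must come from fewer QPs and photons, from energetic blocking, or from a small but finite matrix element.
A search for exact cancellation has to turn to other settings, such as multimode circuits, nonlinear inductors, driven qubits, or transitions between excited states, where the $1\leftrightarrow2$ example shows that it can occur.

\end{document}
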